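# Brunnian links with trivial Jones polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every sufficiently large $n$ we construct infinitely many nontrivial $n$–component Brunnian links with the Jones polynomial of the unlink. The equality survives arbitrary coloring, or arbitrary satellite operations, on a fixed positive proportion of the components.

## 1 Introduction

The Jones polynomial [8] does not detect unlinks. The first examples are due to Thistlethwaite [15], and Eliahou, Kauffman and Thistlethwaite [5] gave infinite families with any number $n\ge2$ of components. Their proof rests on a special identity for the Kauffman bracket of two tangles inserted in the Hopf link. Among related results, Eliahou and Fromentin [4] found knots with trivial Jones polynomial modulo $2^r$, and Ren [13] showed that the bracket of an annular knot need not detect its wrapping number.

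We call a link *Brunnian* if deleting any one component leaves an unlink. Habiro [6] showed that such a link with $n\geq 3$ components agrees with the unlink on all finite type invariants of degree less than $2n-2$. Habiro and Meilhan [7] expressed the invariants of the next degree through Milnor invariants. So the Jones polynomial of a Brunnian link is trivial to high order at $t=1$. We know of no earlier example, other than the unlink, for which it is trivial exactly.

Let $J_L(c_1,\dots,c_n)$ be the colored Jones polynomial of a $0$–framed link $L$. The color $c$ stands for the $(c+1)$–dimensional representation, so $J_L(1,\dots,1)$ is the Jones polynomial up to normalization. Let $U_n$ be the $n$–component unlink.

**Theorem 1.1.** *There is an integer $m$ such that for each $n\ge m$ there are infinitely many nontrivial $n$–component Brunnian links $L$, with cyclically ordered components, such that*
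$$J_L(c_1,\dots,c_n)=J_{U_n}(c_1,\dots,c_n)$$
*whenever some $m$ cyclically consecutive colors equal $1$. In particular, $L$ has the Jones polynomial of $U_n$.*

**Corollary 1.2.** *Replace at most $n/(m+1)$ components of such a link $L$ by arbitrary satellites. The resulting link has the same Jones polynomial as the corresponding satellite of $U_n$.*

In Section 2 we build Brunnian links from tangles arranged along a binary tree. In Section 3 we show that each vertex of the tree adds two rational functions, up to a fixed affine change. In Section 4 we choose the leaves so that the total is zero. This is possible because a tree of depth $k$ has $2^k$ leaves, while the polynomial to be cancelled has degree $O(k)$.

**Remark 1.3.** Each addition costs one component, so the method gives neither knots nor links with few components. We have not estimated $m$, which is very large. The theorem says nothing about colorings without a long run of ones.

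**Remark 1.4.** Let $n>m$, and view $n-1$ components of $L$ in the solid torus complementary to the last one. They form an unlink in $S^3$, and their wrapping number is positive because $L$ is not split. The Hopf pairing is nondegenerate, so Theorem 1.1 shows that their bracket in the solid torus has annular degree $0$; compare [13].

**Remark 1.5.** The chains below descend from those of Brunn [1]. Tangles undone by any one of several local changes go back to Ohyama [12], and configurations that survive one failure but not two appear in picture-hanging puzzles [2]. Lemma 4.1 adapts the delta method of Duke, Friedlander and Iwaniec [3].

## 2 Brunnian chains of tangles

Tangles are unoriented and framed, and isotopies preserve framings. Unlinks are $0$–framed.

### 2.1 Bands, switches and handles

A *band* is a pair of strands forming the two edges of a strip, framed by the strip. Let $I$ be a straight band and $E$ the tangle made of two caps. To *cut* a band is to replace a copy of $I$ in it by $E$. A *fork* is the planar junction of three bands. A *finger* is a band that ends in a cap and whose strip meets nothing else. A finger can be retracted along its strip, however the strip is embedded.

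For a knot $K$ and $\ell\in\mathbb Z$, let $T(K,\ell)$ be a band tied in the $0$–framed knot $K$ and given $\ell$ half twists. A half twist is a crossing together with one curl, chosen so that a cap absorbs it. We write $T(\ell)$ when $K$ is trivial. Capping either end of $T(K,\ell)$ gives a cap.

A *switch* is a tangle $T(K,\ell)$ turned through a right angle in the plane. A *handle* is a small planar band attached by both feet to one edge of a finger, in which a cross-section is replaced by a switch. The inner edge of the handle caps one end of $T(K,\ell)$. Hence a handle that is not entangled with anything can be removed by an isotopy.

### 2.2 Hooks

In the pure braid group on strands $0,\dots,r$, let $g_j$ be the standard generator linking strands $0$ and $j$. Put
$$\beta_r=[g_r,[g_{r-1},\dots,[g_2,g_1]\dots]].$$
Deleting any strand makes $\beta_r$ trivial.

Take a finger with $p\ge1$ handles side by side near its tip. Call the rest of the finger its *stem*. Let one or two further bands, the *targets*, be given. Choose a cylinder $D^2\times[0,1]$ that meets the tangle in one vertical strip from each of the following bands, in this order:

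- the first target;
- the stem;
- the $p$ handles, in their order along the tip;
- the second target, if there is one.

Replace these strips by the braid $\beta_{p+1}$ or $\beta_{p+2}$, with each strand thickened to a band. The result is a *hook* on the targets. We use one property of it.

**(H)** If one of the bands through the cylinder becomes part of a finger, then it can be retracted from the cylinder, and the remaining braid is trivial. We say that the hook is *undone*.

This applies when a target is capped, when the outer end of the stem is capped, and when a switch is replaced by $E$.

### 2.3 Cells and joints

A *cell* is a tangle in a ball with three pairs of endpoints, called the *input*, the *output* and the *signal*. We define cells inductively.

A *leaf* consists of a straight band from the input to the output, together with a hook on this band. The stem of the hook runs to the signal and carries $T(\ell)$ for some $\ell$.

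Given cells $X_1,X_2$, the *node* $N(X_1,X_2)$ starts from the following planar arrangement.

```
                 signal
                   |
                  hook
          .------------------ a ---.
          |          .------- b ---+ fork
          |          |             |
 input --X1---------X2--- rho --@--'
                                |
                                '------ output
```

The input band enters $X_1$, and the output of $X_1$ is joined to the input of $X_2$. From the output of $X_2$, a band $\rho$ runs to a fork. The two branches $a,b$ of the fork run to the signals of $X_1,X_2$.

Two more bands come in from the boundary. The *output band* ends in a cap, the *ring* (marked @), whose disc is pierced once by $\rho$. The band from the signal is the stem of a hook on $a$ and $b$.

For each $p$ we fix the position of the cylinder in a leaf and in a node once and for all.

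A *joint* is a node from which the outermost hook is omitted, so that it has only an input and an output. By (H), capping the signal of a node gives the corresponding joint and one split circle.

A *chain* is a link obtained by joining finitely many joints in a cycle, output to input. The connecting bands may be knotted or twisted.

Follow a component of a chain forward from a ring. It passes through leaves until it meets a fork, and then it ends in two hooks. So the components correspond bijectively to the nodes, counted at all levels, and they are cyclically ordered. A joint with $\nu$ nodes has $\nu-1$ closed components and two arcs. It meets $\nu+1$ consecutive components of the chain.

### 2.4 The Brunnian property

**Lemma 2.1.** *Take a cell or a joint, possibly with the output bands of some of its nodes cut. If its input is capped, it becomes a split union of an unlink and caps on the remaining pairs of endpoints.*

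*Proof.* In a leaf, the straight band becomes a finger. The hook is undone, the handles are removed and the stem retracts.

In a node, induction shows that the output and signal of $X_1$ become capped, and then that those of $X_2$ do. Retracting $a$ undoes the hook. After retracting $b$ and $\rho$, the ring is no longer pierced, and everything retracts. $\square$

**Proposition 2.2.** *A chain with at least two components is Brunnian, and its components are $0$–framed.*

*Proof.* For a nonempty set $S$ of nodes, let $L_S$ be the chain $L$ with their output bands cut. We claim that $L_S$ is an unlink.

Suppose that $S$ contains the outermost node of a joint. Then the input of the next joint is capped, and we apply Lemma 2.1 to the joints in turn around the cycle.

Otherwise, take a node of $S$ at the least depth in its joint. It is $X_1$ or $X_2$ in a node $N\notin S$. In both cases the band $\rho$ of $N$ ends in a cap; for $X_1$ this follows from Lemma 2.1 applied to $X_2$. So $\rho$ retracts out of the ring of $N$, and $L_{S\cup\{N\}}$ is the split union of $L_S$ and a circle. The claim follows by induction on the depth.

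Now delete the component that contains the fork of a node $N$. The ring of $N$ is then unpierced, so what remains is isotopic to a sublink of the unlink $L_{\{N\}}$. $\square$

## 3 The Kauffman bracket of a cell

### 3.1 Skein spaces

We use the Kauffman bracket over $\mathbb Q(A)$, with $\langle\emptyset\rangle=1$; see Kauffman and Lins [9]. Put
$$\delta=-A^2-A^{-2},\qquad d=\delta^2-1,\qquad q=-A^4,\qquad \Lambda=\mathbb Z[q^{\pm1}].$$
Up to units of $\mathbb Z[A^{\pm1}]$, the elements $\delta$, $d-1$ and $d$ are the three factors of
$$D=(1-q)(1+q^2)(1-q+q^2).$$

The projector $P=I-E/\delta$ is idempotent and kills caps. With $P$ on every band, a circle has value $d$ and a theta graph has value $d(d-1)/\delta$. Removing a planar bigon or triangle gives the factor $(\delta^2-2)/\delta$ or $(\delta^2-3)/\delta$, respectively.

We have $T(K,\ell)=E/\delta+yP$ with $y=q^\ell J(K)$. Here $J(K)$ is the color $2$ Jones polynomial of $K$, normalized to be $1$ on the unknot. The corresponding switch equals
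$$yE+\frac{1-y}{\delta}\,I. \tag{3.1}$$
We call $y$ the *weight* of the switch. For the figure-eight knot, Habiro's formula (see [10]) gives
$$J_*:=J(4_1)=1+(q-q^{-1})(q^2-q^{-2})(q^3+q^2-1+q^{-2}+q^{-3}).$$
It follows that
$$(1-q)^2D\quad\text{divides}\quad(1-J_*)(1-q^6). \tag{3.2}$$

Put $P$ on the input and the output of a cell $X$. The result lies in a two-dimensional space with basis $\mathbf b_0,\mathbf b_2$. The element $\mathbf b_0$ is $1/\delta$ times a straight band carrying $P$, with a cap on the signal. The element $\mathbf b_2$ is a fork with $P$ on all three bands. Write the result as
$$x_0(X)\,\mathbf b_0+x_2(X)\,\mathbf b_2.$$
Capping the signal turns this into $x_0(X)P$. By Lemma 2.1, the joint obtained from a cell $X$ with $\nu\geq1$ nodes therefore equals
$$\delta^{\nu-1}E+\delta^{-1}x_0(X)\,P. \tag{3.3}$$

### 3.2 The addition formula

Consider a small ball around the ring of a node, and put $P$ on the output band. If $\rho$ is cut on either side of the ring, the ring is freed and the result is zero. So we may insert $P$ on both sides. The tangle in the ball is then $\mu\,\mathbf b_2$ for a constant $\mu$.

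We define two closed diagrams. For $F_p$, take a leaf with $p$ handles and $\ell=0$, replace its switches by $I$, and close it up with $\mathbf b_2$. For $F'_p$, do the same with a node, after replacing $X_1$, $X_2$ and the ball around the ring by copies of $\mathbf b_2$. Put
$$C_p=\frac{\delta^{-p}\langle F_p\rangle}{d(d-1)},\qquad C'_p=\frac{\delta^{2-p}\langle F'_p\rangle}{d(d-1)^2}.$$

**Proposition 3.1.** *Let $y_1,\dots,y_p$ be the weights of the switches in the outermost hook of a cell.*

(1) *For a leaf, $x_0=\delta$ and $x_2=\delta\,q^\ell\,C_p\prod_j(1-y_j)$.*

(2) *Let $X_1,X_2$ have coordinates $(x_0,x_2)$ and $(x_0',x_2')$. Then $N=N(X_1,X_2)$ satisfies*
$$x_0(N)=\gamma\,(x_0x_2'+x_2x_0'+\alpha\,x_2x_2'),\qquad x_2(N)=\gamma\,\kappa\,x_2x_2',$$
*where*
$$\gamma=\mu(\delta^2-2)/\delta,\qquad \alpha=\delta^2-3\in\Lambda,\qquad \kappa=C_p'\prod_j(1-y_j).$$

*Proof.* (1) Capping the signal undoes the hook and leaves a split circle, so $x_0=\delta$. To find $x_2$, put $P$ on the signal and expand the switches by (3.1). If a switch is replaced by $E$, the hook is undone and $P$ kills the term. Only the term with $I$ in every handle remains. Closing it up with $\mathbf b_2$ gives the formula.

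(2) Replace the ring by $\mu\mathbf b_2$. This puts $P$ on the output of $X_2$. If the band between $X_1$ and $X_2$ is cut, that output is capped by Lemma 2.1, and the term vanishes. So we may put $P$ on this band too, and expand $X_1$ and $X_2$ in the basis. There are four terms, each with the common factor $\mu$.

- For $(\mathbf b_0,\mathbf b_0)$, both $a$ and $b$ are fingers. After retracting them, $\rho$ ends in a cap next to a projector. The term is zero.
- For $(\mathbf b_0,\mathbf b_2)$ and $(\mathbf b_2,\mathbf b_0)$, one branch retracts and undoes the hook. A planar bigon remains, and the term is $\frac{\delta^2-2}{\delta}\mathbf b_0$.
- For $(\mathbf b_2,\mathbf b_2)$, capping the signal leaves a circle, a triangle and a bigon. So the coefficient of $\mathbf b_0$ is $(\delta^2-3)(\delta^2-2)/\delta$. The coefficient of $\mathbf b_2$ is found as in (1). $\square$

When $x_2\neq0$, set $w=x_0/x_2$. If $\gamma\kappa\ne0$, then (2) reads
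$$w\bigl(N(X_1,X_2)\bigr)=\kappa^{-1}\bigl(w(X_1)+w(X_2)+\alpha\bigr). \tag{3.4}$$

### 3.3 The constants

**Lemma 3.2.** *The elements $(1-q)^pD^6C_p$ and $(1-q)^pD^6C'_p$ lie in $\Lambda$.*

*Proof.* The diagrams $F_p$ and $F_p'$ contain three and eight projectors, respectively. So both elements lie in $\mathbb Z[A^{\pm1}]$, and it remains to see that they lie in $\mathbb Q(q)$.

The boundary of an embedded orientable surface, framed by the surface, has total writhe $0$. Its number $c$ of components is congruent modulo $2$ to the Euler characteristic $\chi$. Its bracket therefore lies in $A^{2c}\mathbb Z[A^{\pm4}]\subset\delta^\chi\mathbb Q(q)$. Inserting projectors preserves membership in $\delta^\chi\mathbb Q(q)$, since cutting a band raises $\chi$ by one. The surfaces underlying $F_p$ and $F'_p$ have $\chi=-p$ and $\chi=-p-2$. $\square$

**Lemma 3.3.** *The constants $\mu$, $C_p$ and $C'_p$ are nonzero for all $p\ge1$.*

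*Proof.* Put $A=e^{h/4}$. Up to sign, the bracket is the quantum invariant of $\mathfrak g=\mathfrak{sl}_2$ with strands colored by $V=\mathbb C^2$; see Ohtsuki [11]. At $h=0$, a band carrying $P$ is the adjoint representation, and $\mathbf b_2$ is a nonzero multiple of the Lie bracket.

A pure braid generator acts as $1+h\Omega+O(h^2)$. Here $\Omega=\sum_j\xi_j\otimes\xi_j$, for a basis $(\xi_j)$ that is orthonormal for a suitable invariant form. The first-order term of the ring is thus a nonzero multiple of $v\mapsto\sum_j\operatorname{tr}_V(v\xi_j)\operatorname{ad}\xi_j$. Hence $\mu\ne0$.

The braid $\beta_r$ acts as
$$1+h^r\sum[\xi_{j_r},\dots,[\xi_{j_2},\xi_{j_1}]\dots]\otimes\xi_{j_1}\otimes\dots\otimes\xi_{j_r}+O(h^{r+1}).$$
The term $1$ contributes zero to $\langle F_p\rangle$ and $\langle F'_p\rangle$, since it corresponds to an undone hook. We compute the coefficient of $h^r$, ignoring nonzero scalars.

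A factor $\xi$ acting on a handle acts on its outer edge or on its inner edge, which is a closed strand. As in [7], a closed strand with a single insertion contributes zero. So $\xi$ is simply inserted on the edge of the tip.

Contract the stem, the tip and the $p$ handles. A vector $v\in\mathfrak g$ at the signal then produces
$$\Phi(v)=\sum\operatorname{tr}_V\bigl([\xi_{j_1},v]\,\xi_{j_{p+1}}\cdots\xi_{j_2}\bigr)\,[\xi_{j_{p+1}},\dots,[\xi_{j_2},\xi_{j_1}]\dots].$$
Reversing the order of the factors in the trace only changes the sign.

Let $\Omega$ act on $\mathfrak g\otimes V$. The adjoint representation occurs once in $\operatorname{End}\mathfrak g$, so
$$\operatorname{tr}_V\bigl(\Omega^p(1\otimes z)\bigr)=c_p\operatorname{ad}z\qquad(z\in\mathfrak g)$$
for a scalar $c_p$. This scalar is a nonzero multiple of $\operatorname{tr}\Omega^{p+1}$. The eigenvalues of $\Omega$ are proportional to $1$ and $-2$, with multiplicities $4$ and $2$. Since $4+2(-2)^{p+1}\neq0$ for $p\ge1$, we get $c_p\ne0$. Therefore $\Phi(v)=c_p\sum_j[[\xi_j,v],\xi_j]$ is a nonzero multiple of $v$.

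In a leaf, $\Phi(v)$ acts on the straight band. This gives a nonzero multiple of $\mathbf b_2$, so $C_p\ne0$.

For a node, identify $\mathfrak g$ with $\mathbb C^3$ under the cross product, and rescale so that $(\xi_j)$ is the standard basis. Let $u,o,s$ be vectors at the input, the output and the signal. The two copies of $\mathbf b_2$ that replace $X_1,X_2$ produce
$$\sum_{j,l}\xi_j\otimes\xi_l\otimes\bigl(\xi_l\times(\xi_j\times u)\bigr)$$
on the bands $a,b,\rho$. The hook and the fork send $\xi_j\otimes\xi_l$ to
$$\sum_{f,g}\det(\xi_f,\xi_g,s)\,(\xi_f\times\xi_j)\times(\xi_g\times\xi_l)=s_l\xi_j+s_j\xi_l.$$
The last vertex, at the ring, then gives
$$\sum_j\det\bigl(o,\ s\times(\xi_j\times u)+\xi_j\times(s\times u),\ \xi_j\bigr)=3\det(o,s,u).$$
This is again a nonzero multiple of $\mathbf b_2$, so $C_p'\ne0$. $\square$

## 4 Proof of Theorem 1.1 by the delta method

### 4.1 Short sums of fractions

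For $e\ge1$, an *$e$–term* is a rational function $\pm q^\ell(1-q^{2j})^{-e}$ with $\ell\in\mathbb Z$ and $j\ge1$. For $f\in\Lambda$, let $\|f\|$ be the sum of the absolute values of its coefficients.

**Lemma 4.1.** *For every $C>1$ there is $e\geq1$ such that the following holds for all large $k$. If $f\in\Lambda$ has at most $k^2$ nonzero coefficients and $\|f\|\le C^k$, then $f$ is a sum of exactly $2^k$ $e$–terms.*

*Proof.* Fix $e\ge3\log_2C$ and put $x=q^2$. Implied constants may depend on $e$. We first show that, for large $M$, every integer $N$ with $|N|\le M^e$ is a sum of $O(M^2)$ $e$–terms.

Choose smooth even functions $\phi,\psi$ supported in $[-1,1]$, with $\psi(0)=1$, $\phi(0)=0$, $\phi\ge0$ and $\phi\not\equiv0$. The sum $S=\sum_{j\ge1}\phi(j/M)$ has order $M$. For $j\ge1$ and $r\in\mathbb Z$, let $g(j,r)$ be the number
$$\frac NS\bigl(\phi(j/M)\psi(r/M)-\psi(j/M)\phi(r/M)\bigr)$$
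rounded towards zero. Then $g(j,-r)=g(j,r)$, and $g(j,r)=-g(r,j)$ for $j,r\ge1$.

Put $G_j=\sum_r g(j,r)x^{jr}$. In $\sum_jG_j$, the coefficient of $x^{\pm l}$ for $l\ge1$ is $\sum_{jr=l}g(j,r)$, which vanishes by antisymmetry. Hence
$$\sum_{j\le M}G_j=\sum_{j\leq M} g(j,0)=:N',\qquad |N-N'|\le M.$$

The coefficients of $(1-x^j)^eG_j$ are the $e$th differences of $g(j,\cdot)$. They are $O(|N|S^{-1}M^{-e})=O(1)$ before rounding, and rounding changes them by at most $2^e$. Only $O(M)$ of them are nonzero. So each $G_j$ is a sum of $O(M)$ $e$–terms. The same holds for $N-N'=(N-N')(1-x)^e/(1-x)^e$. This proves the claim.

Take $M=\lceil2^{k/3}\rceil$, so that $M^e\ge C^k$. Treating each coefficient separately, we write $f$ as a sum of $O(k^22^{2k/3})$ $e$–terms. For large $k$ this number is less than $2^k-2^e-1$. If it is odd, add the $2^e+1$ terms of the identity
$$\frac1{(1-x)^e}-\frac{(1+x)^e}{(1-x^2)^e}=0.$$
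Finally, add pairs of opposite terms until there are $2^k$. $\square$

### 4.2 A joint with trivial bracket

A *clearing pair* is a pair of handles whose switches come from $T(4_1,0)$ and $T(6)$. Their weights are $J_*$ and $q^6$.

Give the hook of every node six clearing pairs and no other handles. By (3.2) and Lemmas 3.2 and 3.3, the constant $\kappa$ is then a nonzero element of $\Lambda$, and $\gamma\neq0$. Let $e$ be given by Lemma 4.1 for $C=\|\kappa\|+3$.

Give the hook of every leaf $e+6$ clearing pairs and $e$ further handles, so that $p=3e+12$. By the same lemmas,
$$U=C_p\bigl((1-J_*)(1-q^6)\bigr)^{e+6}$$
is a nonzero element of $\Lambda$.

Let the further switches all have weight $q^{2j}$, except that one of them may have weight $q^{-2j}$. Proposition 3.1(1) gives
$$Uw=\frac{q^{-\ell}}{(1-q^{2j})^e}\qquad\text{or}\qquad Uw=-\frac{q^{2j-\ell}}{(1-q^{2j})^e}.$$
So every $e$–term equals $Uw$ for some leaf.

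**Proposition 4.2.** *There is a joint $Z$, with $\nu$ nodes, that equals $\delta^{\nu-1}E$ in the skein space.*

*Proof.* Build a cell $X$ along the complete binary tree of depth $k$, from leaves with values $w_1,\dots,w_{2^k}$. It has $\nu=2^k-1$ nodes, and $x_2(X)\ne0$. Summing (3.4) over each level of the tree gives
$$w(X)=\kappa^{-k}\Bigl(\sum_iw_i+\alpha\sum_{l=0}^{k-1}2^{k-1-l}\kappa^l\Bigr). \tag{4.1}$$

The Laurent polynomial
$$f_k=-U\alpha\sum_{l=0}^{k-1}2^{k-1-l}\kappa^l$$
has $O(k)$ nonzero coefficients, and $\|f_k\|\le C^k$ for large $k$. Fix a large $k$. By Lemma 4.1, we can choose the leaves so that $\sum_iUw_i=f_k$. Then $x_0(X)=0$, and (3.3) applies to the corresponding joint $Z$. $\square$

### 4.3 Proof of Theorem 1.1

Put $m=3\nu$. Given $n\ge m$, write $n=r\nu+j$ with $0\le j<\nu$. Choose a joint $Y$ with a single node and with nonzero coefficient of $P$. It exists by (3.3) and (3.4).

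Let $K$ be a hyperbolic knot. Let $L$ be the chain made of $r$ copies $Z_1,\dots,Z_r$ of $Z$, followed by $j$ copies of $Y$, with $T(K,0)$ as one of the connecting bands. By Proposition 2.2, $L$ is an $n$–component Brunnian link.

*The colored Jones polynomials.* Each $Z_i$ meets a block of $\nu+1$ consecutive components. Successive blocks start at most $2\nu-1$ places apart. So any $m$ consecutive components contain the block of some $Z_i$.

Suppose that this block has color $1$. By Proposition 4.2, we may replace $Z_i$ by $E$ and $\nu-1$ split circles, whatever the other colors are. Applying Lemma 2.1 around the cycle, we see that the new link is $U_n$ with the same colors. This proves the stated equality.

*Nontriviality.* In each $Z_i$ choose one figure-eight switch belonging to a leaf. Let $O_i$ be a small circle around the knotted band of this switch, and let $O_0$ be a small circle around $T(K,0)$. Untie these $r+1$ knots to obtain a chain $L_0$. Let $L_0(n_0,\dots,n_r)$ be the result of $n_i$ full twists along each $O_i$. All these chains are $0$–framed, by Proposition 2.2.

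Suppose that the weight $J_*$ of the chosen switch in $Z_i$ is changed to $y\neq1$. Then $x_2(X)$ is multiplied by $(1-y)/(1-J_*)$, and the value $w$ of the leaf is multiplied by the inverse of this factor. By (4.1), the coefficient of $P$ in $Z_i$ becomes $y-J_*$ times a nonzero constant. By (3.1), the same formula holds for $y=1$. Multiplying the expressions (3.3) around the cycle, we obtain
$$\langle L_0(n_0,\dots,n_r)\rangle=\delta^n+c\,q^{2n_0}\prod_{i=1}^r\bigl(q^{2n_i}-J_*\bigr),\qquad c\ne0.$$
Since $J_*\neq1$, twisting $L_0$ along any single $O_i$ changes its bracket. Hence no $O_i$ bounds a disc disjoint from $L_0$.

Let $W$ be the exterior of $L_0\cup O_0\cup\dots\cup O_r$. A compressing disc in $W$ for the torus around $O_i$ would be bounded by a longitude, and would give such a disc. So these tori are incompressible in $W$.

The exterior of $L$ is obtained by gluing to these tori the exterior of $K$ and $r$ figure-eight knot exteriors. The tori therefore remain incompressible, and the group of $L$ contains $\mathbb Z^2$. The group of an unlink is free, so $L$ is nontrivial.

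Finally, the Gromov norm is additive along incompressible tori [14]. So the Gromov norm of $L$ is at least that of $K$. As the volume of $K$ is unbounded, we obtain infinitely many distinct links $L$. $\square$

*Proof of Corollary 1.2.* If at most $n/(m+1)$ components are modified, then some $m$ consecutive components are left alone. The replacement of $Z_i$ used above applies unchanged, so the two satellites have the same bracket. They also have the same writhe, because all framings and linking numbers of $L$ vanish. $\square$
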